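\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Spinor groups with good reduction: a short proof]{A short proof of the finiteness theorem for spinor groups with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a 2-dimensional global field with $\mathrm{char}\, K \neq 2$. Chernousov, Rapinchuk and Rapinchuk proved that for fixed $n \geqslant 5$, only finitely many $K$-groups $\Spin_n(q)$ have good reduction at every place of a divisorial set. We give a short proof of their theorem. The main step is the inequality $|H^i(K , \mu_2)_{V(X)}| \leqslant |H^i(X , \mu_2)|$ between the unramified and the \'etale cohomology of a suitable model $X$. One argument proves it in all degrees and all characteristics $\neq 2$, with no cohomological Hasse principle for $K$ and no finiteness theorem for zero-cycles on $X$.
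\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $K$ be a finitely generated field. A {\it model} of $K$ is a normal integral scheme $X$ of finite type over $\Z$ with function field $K$. Its prime divisors define a set $V(X)$ of discrete valuations of $K$, and sets of this form are called {\it divisorial}. This note deals with one case of the following question:

\vskip2mm

\noindent (*) \ \parbox[t]{0.9\textwidth}{\it Given a divisorial set $V$, does an absolutely almost simple $K$-group have only finitely many $K$-forms with good reduction at every $v \in V$?}

\vskip2mm

For number fields, the subject goes back to Harder \cite{Harder} and Gross \cite{Gross}. Next come Kato's {\it 2-dimensional global fields}, that is, the function fields of curves over number fields and of surfaces over finite fields. For these, Chernousov, Rapinchuk and Rapinchuk obtained the following result \cite[Theorem 1.1]{CRR}; see \cite{RR}, \cite{R} for later extensions and applications.

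\begin{thm}\label{T:main}
Suppose that $K$ is a 2-dimensional global field with $\mathrm{char}\, K \neq 2$, that $V$ is a divisorial set of places of $K$, and that $n \geqslant 5$. Up to $K$-isomorphism, only finitely many groups $\Spin_n(q)$, with $q$ a nondegenerate $n$-dimensional quadratic form over $K$, have good reduction at all $v \in V$.
\end{thm}

The proof in \cite{CRR}, which is the only one we know of, uses the Milnor conjecture to reduce the theorem to the finiteness of the unramified cohomology groups $H^i(K , \mu_2)_V$. It then treats the degrees $i = 1$, $i = 2$, $i = 3$ and $i \geqslant 4$ separately, and the difficulty lies in degree 3. In characteristic zero, that case is deduced from Kato's cohomological Hasse principle \cite{Kato} or, alternatively, from local-global theorems of Jannsen \cite{Jann}. In positive characteristic, it is deduced from Bloch--Ogus theory and the finite generation of the Chow group of zero-cycles on a surface \cite{CTSS}.

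We replace all of these arguments by a single one. Set $B = \Spec \Z[1/2]$ if $\mathrm{char}\, K = 0$, and $B = \Spec \F_p[t]$ if $\mathrm{char}\, K = p > 2$. We call a model $X$ {\it fibered} if it is affine and admits a smooth morphism $f \colon X \to B$ of relative dimension 1. Every model of a 2-dimensional global field of characteristic $\neq 2$ contains a fibered one.

\begin{thm}\label{T:unram}
Let $X$ be a fibered model of a 2-dimensional global field $K$ of characteristic $\neq 2$. Then for all $i \geqslant 1$,
$$
|H^i(K , \mu_2)_{V(X)}| \leqslant |H^i(X , \mu_2)| < \infty.
$$
\end{thm}

Here is the idea in degree 3. An unramified class extends over all but finitely many fibers of $f$. The obstruction to extending it across a closed fiber $D$ lies in $\Pic(D)/2\Pic(D)$, and as the class varies, infinitely many fibers have to be considered. However, if the coefficients are enlarged to $\Q_2/\Z_2(2)$, then the obstruction lies in $\Pic(D) \otimes \Q_2/\Z_2$, which is zero because $\Pic(D)$ is finite. Thus every unramified class comes from $H^3(X , \Q_2/\Z_2(2))$. We do not need to know whether this group is finite. It is enough that its 2-torsion is finite, and the latter is a quotient of $H^3(X , \mu_2)$.

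Several ingredients come from earlier work. The passage from cohomology to quadratic forms in \S\ref{S:main} is a condensed version of the one in \cite[\S 3]{CRR}. We avoid the ideles used there by shrinking the model, a standard device (cf.\ \cite[\S 3]{RR}, \cite[\S 2.3]{R}). Lemma \ref{L:coeff}, the case $j = 2$ of Lemma \ref{L:curve}, and the resulting vanishing of the obstruction along a fiber all appear in \cite[\S\S 10.1--10.2]{CRR}. There they serve to move the problem into the Galois cohomology of a number field, where Jannsen's theorems are then applied. Our observation is that the same vanishing extends the class to the whole surface $X$, after which a count finishes the proof. Controlling a torsion group by \'etale cohomology with $\Q_\ell/\Z_\ell(2)$-coefficients is familiar from Bloch's method for cycles of codimension two; see \cite{CTSS} and, for arithmetic schemes, \cite{SS}.

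In \S\ref{S:model}, we state the general theorems that we quote, all of which are also used in \cite{CRR}, and choose the model. In \S\ref{S:main}, we deduce Theorem \ref{T:main} from Theorem \ref{T:unram}, which is proved in \S\ref{S:unram}. No result of \cite{CRR} is assumed.

\vskip3mm

\noindent {\bf Notations and conventions.} For a discrete valuation $v$ of $K$, we write $K_v$ for the completion, $\cO_v$ for its valuation ring, and $K^{(v)}$ for the residue field. A $K$-group $G$ has {\it good reduction} at $v$ if $G \otimes_K K_v$ is the generic fiber of a reductive group scheme over $\cO_v$.

All cohomology is \'etale or Galois cohomology, and $\Q_2/\Z_2(d) = \varinjlim \mu_{2^r}^{\otimes d}$. Let $\Lambda$ be $\mu_2$ or $\Q_2/\Z_2(d)$. If $\mathrm{char}\, K^{(v)} \neq 2$, there is a residue map $\partial_v \colon H^i(K , \Lambda) \to H^{i-1}(K^{(v)} , \Lambda(-1))$, which factors through $H^i(K_v , \Lambda)$ and is functorial in $\Lambda$ \cite[Ch.~II, \S 7]{GMS}. We put $H^i(K , \Lambda)_V = \bigcap_{v \in V} \ker \partial_v$. The 2-torsion subgroup of an abelian group $A$ is ${}_2A$.

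Quadratic forms are nondegenerate. For a field $F$ of characteristic $\neq 2$, we denote by $[q]$ the class of $q$ in the Witt ring $W(F)$, and by $\chi_a \in H^1(F , \mu_2)$ the Kummer class of $a \in F^{\times}$. The $i$-th power $I^i(F)$ of the fundamental ideal is additively generated by the classes of the Pfister forms $\langle\!\langle a_1, \ldots , a_i \rangle\!\rangle = \bigotimes_j \langle 1 , -a_j \rangle$.

\section{Standard facts and the choice of a model}\label{S:model}

\noindent {\bf 1. Four quoted results.} The first two concern a field $F$ of characteristic $\neq 2$.

\medskip

\noindent (M) {\it The Milnor conjecture} (\cite{Voe}, \cite{OVV}). For $i \geqslant 1$, the rule $\langle\!\langle a_1, \ldots , a_i \rangle\!\rangle \mapsto \chi_{a_1} \cup \cdots \cup \chi_{a_i}$ defines a surjective homomorphism $e_i \colon I^i(F) \to H^i(F , \mu_2)$ with kernel $I^{i+1}(F)$.

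\medskip

\noindent (H) {\it The Arason--Pfister Hauptsatz} (\cite[Ch.~X, 5.1]{Lam}). A form of dimension $< 2^i$ whose class lies in $I^i(F)$ is hyperbolic.

\medskip

\noindent (F) {\it Finiteness of \'etale cohomology.} If $X$ is an affine scheme of finite type over $\Z[1/2]$, then all the groups $H^i(X , \mu_2)$ are finite.

\medskip

\noindent Indeed, the higher direct images of $\mu_2$ on $\Spec \Z[1/2]$ are constructible \cite[Th.~finitude, 1.1]{Del} and so have finite cohomology \cite[Ch.~II, 2.13]{ADT}; one concludes by the Leray spectral sequence. Note that (F) covers affine varieties over finite fields of odd characteristic.

\medskip

\noindent (G) {\it The Gysin sequence} (cf.\ \cite[\S\S 3.2--3.3]{CT}). Let $T$ be the spectrum of a Dedekind domain containing $1/2$, let $Y$ be a smooth integral affine $T$-scheme, and let $D \subset Y$ be the preimage of a finite set of closed points of $T$. For $\Lambda = \Q_2/\Z_2(d)$ and $i \geqslant 1$, there is an exact sequence
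$$
H^i(Y , \Lambda) \longrightarrow H^i(Y \setminus D , \Lambda) \stackrel{\rho}{\longrightarrow} H^{i-1}(D , \Lambda(-1)).
$$
The restriction of $\rho(\beta)$ to the generic point of a component of $D$ is, up to sign, the residue of $\beta$ at the valuation defined by that component.

\medskip

\noindent This is an easy case of purity. For $Y = T$ it amounts to computing the cohomology of the inertia groups, and the general case follows by smooth base change \cite[Ch.~VI, 4.1]{Milne}.

\vskip3mm

\noindent {\bf 2. The model.} A fibered model is regular, so its Picard group coincides with its divisor class group.

\begin{lemma}\label{L:model}
Let $K$ be as in Theorem \ref{T:main}. Every model of $K$ has an open subscheme $X$ which is a fibered model and satisfies $\Pic(X) = 2\Pic(X)$.
\end{lemma}
\begin{proof}
In characteristic $p$, take for $t \in K$ a member of a separating transcendence basis over $\F_p$. Then in all cases, $K$ is separable of transcendence degree 1 over the function field of $B$. So the resulting rational map from the model to $B$ is defined and smooth on a nonempty affine open subscheme $X_1$. The Kummer sequence embeds $\Pic(X_1)/2\Pic(X_1)$ in $H^2(X_1 , \mu_2)$, which is finite by (F). Choose divisors representing the elements of this quotient, and let $X \subset X_1$ be a nonempty affine open subscheme disjoint from their supports. Since $\Pic(X_1) \to \Pic(X)$ is surjective, we have $\Pic(X)/2\Pic(X) = 0$.
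\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\noindent {\bf 1. Two local facts.} Let $F$ be a complete discretely valued field with valuation ring $\cO$, uniformizer $\pi$, and residue field $\kappa$ of characteristic $\neq 2$. Let $W_0(F) \subset W(F)$ be the subring generated by the forms $\langle u \rangle$ with $u \in \cO^{\times}$. Both lemmas below are well known, and we include proofs for completeness.

\begin{lemma}\label{L:good}
Let $q$ be a form of dimension $n \geqslant 5$ over $F$. If $\Spin_n(q)$ is the generic fiber of a reductive $\cO$-group scheme $\mathscr{G}$, then $[\lambda q] \in W_0(F)$ for some $\lambda \in F^{\times}$.
\end{lemma}
\begin{proof}
Since $\mathscr{G}$ is flat and affine, the vector representation $F^n$ contains a $\mathscr{G}$-stable lattice $L$ \cite[I.10.4]{Jantzen}. Choose $\lambda$ so that the bilinear form $b$ of $\lambda q$ satisfies $b(L , L) = \cO$. The radical of $b$ modulo $\pi$ is then a proper $\mathscr{G}_{\kappa}$-submodule of $L/\pi L$. It suffices to show that $L/\pi L$ is irreducible, for then $b$ is unimodular on $L$ and can be diagonalized with unit entries.

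For this we may pass to a finite unramified extension of $\cO$ over which $\mathscr{G}$ splits \cite[\S 5.1]{Conrad}. Both fibers of $\mathscr{G}$ then have the root datum of $\Spin_n$. Decomposing $L$ under a split maximal torus of $\mathscr{G}$, we see that $L/\pi L$ has the same formal character as $F^n$, and hence as the vector representation of the split group $\Spin_n$ over $\kappa$. The latter is irreducible because $\mathrm{char}\, \kappa \neq 2$. As the character determines the composition factors \cite[II.2]{Jantzen}, the module $L/\pi L$ is irreducible too.
\end{proof}

\begin{lemma}\label{L:residue}
If $x \in W_0(F) \cap I^i(F)$ with $i \geqslant 1$, then the residue of $e_i(x)$ is zero.
\end{lemma}
\begin{proof}
By Springer's theorem \cite[Ch.~VI, \S 1]{Lam}, we have $W(F) = W_0(F) \oplus \langle \pi \rangle W_0(F)$. Since $\langle \pi \rangle^2 = 1$, the map $y + \langle \pi \rangle z \mapsto y + z$ is a ring homomorphism $W(F) \to W_0(F)$. It fixes $x$ and sends $\langle u\pi^m \rangle$ to $\langle u \rangle$ for $u \in \cO^{\times}$. Applying it to an expression of $x$ in terms of $i$-fold Pfister forms, we obtain such an expression in which all entries are units. It remains to note that $\chi_{u_1} \cup \cdots \cup \chi_{u_i}$ has residue zero if the $u_j$ are units.
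\end{proof}

\vskip1mm

\noindent {\bf 2. The proof.} Shrinking $V$ can only enlarge the set of groups with good reduction. So we may assume that $V = V(X)$ with $X$ as in Lemma \ref{L:model}. Let $W(K)_V$ be the subgroup of those elements of $W(K)$ whose image lies in $W_0(K_v)$ for all $v \in V$.

Suppose that $\Spin_n(q)$ has good reduction at all $v \in V$. By Lemma \ref{L:good}, there are $\lambda_v \in K_v^{\times}$ with $[\lambda_v q] \in W_0(K_v)$. The entries of a diagonalization of $q$ are units at almost all $v$, and for these $v$ we take $\lambda_v = 1$. Then $\sum v(\lambda_v) \cdot v$ is a divisor on $X$. As $\Pic(X) = 2\Pic(X)$, there is $a \in K^{\times}$ with $v(a) \equiv v(\lambda_v) \pmod 2$ for all $v \in V$. Each $a/\lambda_v$ is a unit times a square, so $[aq] \in W(K)_V$. Since $\Spin_n(aq) \simeq \Spin_n(q)$, the theorem follows from the next statement.

\begin{prop}\label{P:count}
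Set $\ell = \lfloor \log_2 n \rfloor + 1$ and $N = \prod_{i=1}^{\ell} |H^i(X , \mu_2)|$. Up to equivalence, at most $N$ forms of dimension $n$ have their classes in any given coset of $W(K)_V$ in $W(K)$.
\end{prop}
\begin{proof}
Put $J_i = W(K)_V \cap I^i(K)$. By (M) and Lemma \ref{L:residue}, the map $e_i$ embeds $J_i/J_{i+1}$ in $H^i(K , \mu_2)_V$. Theorem \ref{T:unram} therefore gives $|J_1/J_{\ell+1}| \leqslant N$. Fix one of the forms in question, say $q_0$, and send each such form $q$ to the image of $[q] - [q_0]$ in $J_1/J_{\ell+1}$. If $q$ and $q'$ have the same image, then $q \perp (-q')$ has dimension $2n < 2^{\ell+1}$ and its class lies in $I^{\ell+1}(K)$. By (H) it is hyperbolic, so $q$ and $q'$ are equivalent.
\end{proof}

\begin{remark}
Two forms that are equivalent over every $K_v$ lie in the same coset of $W(K)_V$. So Proposition \ref{P:count} also shows that the fibers of $H^1(K , \mathrm{O}_n(q)) \to \prod_{v \in V} H^1(K_v , \mathrm{O}_n(q))$ have at most $N$ elements. Since $H^1(K , \mathrm{SO}_n(q))$ injects into $H^1(K , \mathrm{O}_n(q))$, this recovers the properness of the global-to-local map for $\mathrm{SO}_n(q)$ \cite[Theorem 1.3]{CRR}.
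\end{remark}

\section{The finiteness of unramified cohomology}\label{S:unram}

Throughout this section, $f \colon X \to B$ is a fibered model of $K$ and $V = V(X)$. We fix $i \geqslant 1$ and set $\Lambda = \Q_2/\Z_2(i-1)$. Its 2-torsion subsheaf $\mu_2^{\otimes (i-1)}$ is identified with $\mu_2$.

\vskip3mm

\noindent {\bf 1. Divisible coefficients.} We need two injectivity statements.

\begin{lemma}\label{L:coeff}
The map $H^i(K , \mu_2) \to H^i(K , \Lambda)$ is injective.
\end{lemma}
\begin{proof}
Put $\Lambda_r = \mu_{2^r}^{\otimes (i-1)}$ and consider the exact sequence $0 \to \Lambda_r \to \Lambda_{r+1} \to \Lambda_1 \to 0$. The map $H^{i-1}(K , \Lambda_{r+1}) \to H^{i-1}(K , \Lambda_1)$ is surjective. This is clear for $i = 1$. For $i > 1$, the target is generated by cup products of Kummer classes, by (M), and every Kummer class lifts to $H^1(K , \mu_{2^{r+1}})$. Hence $H^i(K , \Lambda_r) \to H^i(K , \Lambda_{r+1})$ is injective for all $r \geqslant 1$, and we pass to the direct limit.
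\end{proof}

\begin{lemma}\label{L:curve}
Let $D$ be a connected smooth affine curve over a finite field of odd characteristic, with function field $\kappa$. For every $j \geqslant 0$, the map
$$
H^j(D , \Q_2/\Z_2(j-1)) \longrightarrow H^j(\kappa , \Q_2/\Z_2(j-1))
$$
is injective.
\end{lemma}
\begin{proof}
For $j \leqslant 1$, this holds because $\pi_1(D)$ is a quotient of the absolute Galois group of $\kappa$. For $j \geqslant 3$, the source is zero, since an affine curve over a finite field has cohomological 2-dimension at most 2 (by \cite[Ch.~VI, 7.2]{Milne} and the Hochschild--Serre spectral sequence). For $j = 2$, the Kummer sequences give in the limit an exact sequence
$$
\Pic(D) \otimes \Q_2/\Z_2 \longrightarrow H^2(D , \Q_2/\Z_2(1)) \longrightarrow \Br(D).
$$
The group $\Pic(D)$ is the class group of a ring of $S$-integers in the global field $\kappa$. It is finite, so the first term vanishes. Finally, $\Br(D)$ injects into $\Br(\kappa)$ \cite[Ch.~III, 2.22]{Milne}.
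\end{proof}

\vskip1mm

\noindent {\bf 2. Extending unramified classes.} We extend a class first over the generic fiber of $f$ and then over the closed fibers. Both steps use the fact that \'etale cohomology commutes with filtered direct limits of rings \cite[Ch.~III, 1.16]{Milne}.

\begin{prop}\label{P:extend}
Every $\alpha \in H^i(K , \Lambda)_V$ lies in the image of $H^i(X , \Lambda)$.
\end{prop}
\begin{proof}
The generic fiber $C$ of $f$ is a smooth integral affine curve, and the valuations defined by its closed points belong to $V$. The class $\alpha$ comes from $H^i(C \setminus S , \Lambda)$ for some finite set $S$ of closed points. Its residues at these points are zero, so (G), applied with $Y = T = C$, shows that $\alpha$ comes from $H^i(C , \Lambda)$.

It follows that $\alpha$ comes from a class $\beta \in H^i(X \setminus D , \Lambda)$, where $D$ is a finite union of closed fibers of $f$. Apply (G) with $Y = X$ and $T = B$. The obstruction to extending $\beta$ to $X$ is
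$$
\rho(\beta) \in H^{i-1}(D , \Q_2/\Z_2(i-2)).
$$
Each connected component of $D$ is a smooth affine curve over a finite field and defines a place $v \in V$. At its generic point, $\rho(\beta)$ restricts to $\pm \partial_v(\alpha) = 0$. Lemma \ref{L:curve} with $j = i-1$ now gives $\rho(\beta) = 0$, so $\beta$ extends to $X$.
\end{proof}

\vskip1mm

\noindent {\bf 3. Proof of Theorem \ref{T:unram}.} The group $A = H^i(X , \Lambda) = \varinjlim H^i(X , \mu_{2^r}^{\otimes (i-1)})$ is torsion. The exact sequence
$$
0 \to \mu_2 \longrightarrow \Lambda \stackrel{2}{\longrightarrow} \Lambda \to 0
$$
shows that ${}_2A$ is a quotient of $H^i(X , \mu_2)$, which is finite by (F).

Let $E$ be a finite subgroup of $H^i(K , \mu_2)_V$. By Lemma \ref{L:coeff}, we may regard $E$ as a subgroup of $H^i(K , \Lambda)_V$. Using Proposition \ref{P:extend}, lift each of its elements to $A$. The lifts generate a finite subgroup $E' \subset A$ that maps onto $E$. Since $2E = 0$ and $E'$ is finite,
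$$
|E| \leqslant |E'/2E'| = |{}_2E'| \leqslant |{}_2A| \leqslant |H^i(X , \mu_2)|.
$$
This bound holds for every finite subspace $E$ of the $\F_2$-vector space $H^i(K , \mu_2)_V$, and hence for the whole space. This proves Theorem \ref{T:unram} and completes the proof of Theorem \ref{T:main}. \hfill $\Box$

\begin{remark}
For $i = 3$, the argument works with 2 replaced by any prime invertible on $X$, provided that the Merkurjev--Suslin theorem \cite{MS} is used instead of (M) in Lemma \ref{L:coeff}. For a power $m$ of such a prime, it gives $|H^3(K , \mu_m^{\otimes 2})_V| \leqslant |H^3(X , \mu_m^{\otimes 2})| < \infty$. This recovers \cite[Theorem 6.1]{CRR}.
\end{remark}

\end{document}
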